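\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BH}{\mathbb H}
\newcommand{\BI}{\mathbb I}
\newcommand{\BK}{\mathbb K}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\sG}{\mathsf G}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fo}{\mathfrak o}
\newcommand{\bx}{\mathbf x}
\newcommand{\brk}{\breve k}
\newcommand{\Ql}{\overline{\BQ}_\ell}
\newcommand{\der}{\mathrm{der}}
\newcommand{\tK}{\widetilde{\CK}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
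\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cind}{c-ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Deep level induction over an arbitrary residue field]{Deep level Deligne--Lusztig induction over an arbitrary residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov and Nie attached deep level Deligne--Lusztig varieties to characters of tamely ramified tori of $p$-adic groups. For odd $p$ and a sufficiently large residue field, they expressed the alternating sum of the cohomology in terms of Yu's construction. We determine each cohomology group, for every residue field, including those of characteristic two. Up to an explicit shift and sign character, it is the tensor product of the Weil--Heisenberg representation with a cohomology group of the underlying depth-zero variety. The result holds with integral coefficients and for induction from twisted Levi subgroups. As an application, regular supercuspidals are compactly induced from a single cohomology group, with no condition on the size of the residue field.
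\end{abstract}

\maketitle

\section{Introduction}

Deep level Deligne--Lusztig varieties carry the geometric construction of \cite{DL76} over to compact open subgroups of a $p$-adic group. A basic problem is to compare their cohomology with the representations constructed algebraically by Yu \cite{Yu01}. For unramified tori the comparison of virtual representations was carried out in \cite{Nie24,CO25,LN25}, where the precise quadratic twist is identified under a lower bound on the size $q$ of the residue field ($q>3$ suffices in \cite{LN25}). Still in the unramified case, individual cohomology groups for convex Borel subgroups are studied in \cite{IN25}, and intertwining formulas in all residue characteristics are proved in \cite{LNY26a,LNY26b}.

For tamely ramified tori, Ivanov and Nie \cite{IN26} defined varieties by means of a Lagrangian subspace, an idea they attribute to X.~Zhu. They obtained the comparison of virtual representations for $p>2$ and $q$ sufficiently large. Takaya \cite{Tak26} then realized the twisted Weil--Heisenberg representation in the cohomology of a Lang torsor, for all $p$ and $q$, and applied this to unramified twisted Levi subgroups. He assumes that the center of the twisted Levi subgroup has no symmetric ramified weights, so that this subgroup preserves a Lagrangian, and he expects a geometric realization to exist without that assumption.

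Here we prove the comparison for the varieties of \cite{IN26} in each degree, with no hypothesis on the residue field or on the weights.

\subsection{The construction and main result}\label{sec:intro-main}
Let $k$ be a non-Archimedean local field with residue field $\BF_q$ of characteristic $p$. Let $\brk$ be its completed maximal unramified extension, with Frobenius $F$. Groups over $k$ are identified with their $\brk$-points. Let $G$ be a connected reductive $k$-group, $T\subseteq G$ a tamely ramified maximal torus, and $\bx$ a point of the building of $T$ over $k$. Let $\phi$ be a character of $T^F$ with a Howe factorization
\[
\phi=\phi_{-1}\prod_{i=0}^d\phi_i|_{T^F},\qquad T\subseteq L=G^0\subsetneq\cdots\subsetneq G^d=G.
\]
The characters $\phi_0,\dots,\phi_d$ determine Yu's group $\CK$, a Weil--Heisenberg representation $\kappa$, and a finite-dimensional quotient $\BK=\BH\rtimes L_0$ of $\CK$. Here $L_0$ is the reductive quotient of $L_{\bx,0}$, and $\BH$ is a central extension of a symplectic space $V$. For $p=2$, the representation $\kappa$ is built from G\'erardin's representations of general linear and unitary groups, as in \cite{Tak26}.

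Choose a connected unipotent subgroup $U\subseteq L_0$ and a $U$-stable Lagrangian $\La\subseteq V$, both compatible with $T$ in the sense of \S\ref{sec:varieties}. Put $\BI=\La U\subseteq\BK$ and
\[
Z=\{g\in\BK;\ g^{-1}F(g)\in F\BI\},\qquad Z_0=\{g\in L_0;\ g^{-1}F(g)\in FU\}.
\]
The weight spaces in their cohomology are representations of $\CK^FT^F_{[\bx]}$, where $T_{[\bx]}$ is the stabilizer of $\bx$ in the reduced building of $G$. The setting of \cite{IN26} is the case where $p>2$ and
\[\tag{$\ast$}
\text{$T$ is elliptic, maximally unramified in $L$, and $T_0U$ is a Borel subgroup of $L_0$.}
\]
Under $(\ast)$ we have $T^F_{[\bx]}=T^F$, and $Z_0$ is a classical Deligne--Lusztig variety. We do not assume $(\ast)$. Put
\begin{equation}\label{eq:n-eps}
n=\dim\La+\dim(\La\cap F\La),\qquad
\ve(t)=\frac{\det(t\,|\,\La)^{(q+1)/2}}{\det(t\,|\,\La\cap F\La)}\in\{\pm1\}
\end{equation}
for $t\in T^F_{[\bx]}$, with the convention that $\ve=1$ if $p=2$.

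\begin{theorem}\label{main-1}
For every $q$ and every $i$ there is an isomorphism of $\CK^FT^F_{[\bx]}$-modules
\[
H^i_c(Z,\Ql)[\phi]\ \cong\ \kappa\otimes H_c^{i-n}(Z_0,\Ql)[\ve\phi_{-1}].
\]
If $p$ is odd, then $\ve$ is the character $\ve_\phi=\prod_i\epsilon_{\sharp,\bx}^{G^i/G^{i-1}}$ of \cite[Definition 3.1]{FKS23}, and $n$ has the parity of the integer $d(\phi)$ of \cite{IN26}.
\end{theorem}

Taking alternating sums gives \cite[Theorems 1.3 and 8.5]{IN26} without the hypotheses that $q$ is large and that $p$ is prime to the order of $W_{L_0}(T_0)^F$.

We deduce Theorem \ref{main-1} from a statement about sheaves, in which $T$ may be replaced by a twisted Levi subgroup $M\supseteq T$. The subspace $\La$ is then only isotropic. A group $\Delta$ of pairs $(g,m)$ acts on $Z$ by $z\mapsto gzm^{-1}$, and $M$ has its own Weil--Heisenberg representation $\kappa_M$; see \S\ref{sec:varieties}. Let $\pi\colon Z\to Z_0$ be the projection, $\psi$ the central character of $\kappa|_{\BH^F}$, and $\CO$ the ring of integers of a large finite extension of $\BQ_\ell$, where $\ell\ne p$.

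\begin{theorem}\label{main-2}
The complex $(R\pi_!\CO)[\psi]$ is concentrated in degree $n$. Its cohomology sheaf is $\Delta$-equivariantly isomorphic to the constant sheaf given by a stable lattice $W$ in $\kappa\boxtimes(\ve\kappa_M)^\vee$. In particular,
\[
R\Gamma_c(Z,\CO)[\psi]\cong W\otimes_\CO R\Gamma_c(Z_0,\CO)[-n]
\]
in the derived category of $\CO[\Delta]$-modules.
\end{theorem}

Thus Yu's construction commutes with Lusztig induction in every degree, up to $\ve$ and a shift; see \eqref{eq:commute}.

\begin{remark}
When $\La$ is stable under $L_0$, the map $\pi$ is a trivial fibration, and the problem reduces to a single fiber of the kind studied in \cite{IT23,Tak26}. For ramified $L$ there may be no such Lagrangian (Example \ref{ex}). Theorem \ref{main-2} still realizes $\kappa$ geometrically in that case, as the fiber of a constant equivariant sheaf. We do not treat wildly ramified tori or characters without a Howe factorization, for which $Z$ is not defined.
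\end{remark}

\subsection{The application}
The following results strengthen Theorem 1.5 and Proposition 1.6 of \cite{IN26}. Neither requires a condition on $q$, and the first does not require $p$ to be prime to the order of the Weyl group.

\begin{corollary}\label{app-1}
Assume $(\ast)$ and put $i_0=\dim\BI+\dim(\BI\cap F\BI)$.
\begin{enumerate}
\item If $\ve\phi_{-1}|_{T_0^F}$ is nonsingular for $L_0$, then $H^i_c(Z,\Ql)[\phi]\ne0$ exactly when $i=i_0$.
\item If $p$ is odd and $(T,\phi)$ is a tame elliptic regular pair, then Kaletha's regular supercuspidal representation satisfies
\[
\pi_{(T,\phi)}\cong\cind_{\CK^FT^F}^{G^F}H^{i_0}_c(Z,\Ql)[\ve\phi].
\]
\end{enumerate}
\end{corollary}

\begin{corollary}\label{app-2}
Let $\pi_\Sigma$ be the representation attached to a Yu datum $\Sigma$ as in \S\ref{sec:sc}. Then $\pi_\Sigma$ is a direct summand of $\cind_{\CK^FT^F}^{G^F}H^i_c(Z,\Ql)[\phi]$ for some $i$ and some $(T,\phi,Z)$ satisfying $(\ast)$.
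\end{corollary}

\subsection{The strategy}
The bound on $q$ in \cite{CO25,IN26} comes from recognizing a representation by its values on regular semisimple elements. We study the map $\pi$ instead. Its fibers are Deligne--Lusztig varieties of a Heisenberg group, attached to a varying Lagrangian. Their cohomology is the Heisenberg representation tensored with a rank one local system $\CN$ on the base, and the point is to show that $\CN$ is trivial.

For odd $p$, the fiber cohomology is a geometric version of a quadratic Gauss sum; compare \cite{GH07,Tke23}. The fourth power of a Gauss sum is a power of $q$, because the Witt group of $\BF_p$ is killed by $4$. We carry out this classical argument equivariantly and in families, and find that $\CN^{\otimes4}$ is trivial. The sheaf $\CN$ descends to a variety without connected double coverings, so it is trivial too. What remains is a character of order dividing $4$, and the fixed point formula determines it.

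For $p=2$ there is always an $L$-stable Lagrangian, as observed in \cite{Tak26}. We compare it with the moving Lagrangian through a relative version of the intertwining variety used in \cite[\S6]{DL76} and \cite[\S4]{IN26}.

\subsection{The outline}
Section \ref{sec:pre} sets up the groups and the varieties. In \S\ref{sec:Heis} we state a universal form of Theorem \ref{main-2} over a finite field and prove it for odd $p$. The case $p=2$ is treated in \S\ref{sec:two}. The main theorems are deduced in \S\ref{sec:comparison}, and the corollaries in \S\ref{sec:sc}.

\section{Preliminaries}\label{sec:pre}

\subsection{Conventions}
Varieties are over $\overline\BF_q$ and are taken up to perfection, which does not affect \'etale cohomology. An automorphism $\sigma$ acts on cohomology by $(\sigma^{-1})^*$. We omit Tate twists. Tensor products of complexes are derived, and $[\psi]$ denotes an isotypic direct summand.

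Fix a nontrivial character $\psi_0\colon\BF_q\to\CO^\times$. For a function $f$, let $\CL(f)$ be the $\psi_0$-part of the direct image of $\CO$ from the covering $c^q-c=f$. Then $\CL(f+f')=\CL(f)\otimes\CL(f')$ and $\CL(f^q-f)=\CO$. We use two further standard facts.
\begin{enumerate}
\item[(I)] Let $f$ be a fiberwise linear function on a vector bundle of rank $j$. The direct image of $\CL(f)$ with compact supports is the extension by zero of $\CO[-2j]$ from the locus over which $f$ vanishes.
\item[(FP)] Let $s$ and $u$ be commuting automorphisms of a variety $X$, of order prime to $p$ and of $p$-power order respectively. Then $\tr(su,H_c^*(X,\Ql))=\tr(u,H^*_c(X^s,\Ql))$, where $H_c^*$ is the alternating sum \cite[Theorem 3.2]{DL76}.
\end{enumerate}
The isomorphisms above are canonical, so they respect any group action preserving the data.

\subsection{Heisenberg groups}\label{sec:H}
Let $V$ be a finite-dimensional $\overline\BF_q$-vector space with an $\BF_q$-structure $F$. If $p=2$, we also fix a grading $V=\bigoplus_{a\in A}V_a$ with $FV_a=V_{Fa}$. Here $A$ is a finite set with commuting actions of $F$ and of a fixed point free involution $a\mapsto-a$. \emph{For $p=2$, all subspaces and linear automorphisms of $V$ are understood to be graded, and all pairings vanish on $V_a\times V_{a'}$ for $a'\neq-a$.}

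Let $C$ be a connected commutative unipotent group over $\BF_q$, and let $b\colon V\times V\to C$ be an alternating biadditive morphism over $\BF_q$. We define a central extension $H(b)$ of $V$ by $C$ with commutator $b$. For odd $p$, it is $V\times C$ with the law
\[
(v,c)(v',c')=(v+v',\,c+c'+\tfrac12b(v,v')).
\]
For $p=2$, it is generated by $C$ and copies of the groups $V_a$, with commutators given by $b$. In both cases $H(b)$ is functorial in $C$, and it carries actions of $F$ and of the linear automorphisms preserving $b$. An isotropic subspace $\La$ lifts to a subgroup, namely $\La\times\{0\}$ or $\prod_a\La_a$, which we again call $\La$.

Now let $b=\la\,,\ra$ be a symplectic form, so that $C=\BG_a$. Put $H=H(b)$, and let $\sG$ be the group of symplectic automorphisms of $V$. The Heisenberg representation is the irreducible representation of $H^F$ with central character $\psi_0$. It has dimension $|V^F|^{1/2}$. Since $H^F$ is a $p$-group, this representation has a unique stable lattice up to scaling, and $\CO[H^F][\psi_0]$ is the endomorphism ring of that lattice. We use the following extension $\omega_V$ to $H^F\rtimes\sG^F$, and write $\omega_V(g)$ also for its character.

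For odd $p$, it is the Weil representation. It is multiplicative in orthogonal direct sums and compatible with restriction of scalars \cite[\S2]{Ger77}. By the character formula \cite[Theorem 1A]{Tho08}, for $g\in\sG^F$ we have
\begin{gather}
|\omega_V(g)|^2=|V^{g,F}|,\qquad \omega_V(g)^4=|V^{g,F}|^2,\label{eq:W1}\\
\omega_V(g)=\big((-1)^{\dim V/2}\det(g-1)\big)^{(q-1)/2}\quad\text{if }V^g=0.\label{eq:W2}
\end{gather}
Here $V^{g,F}$ is the set of vectors fixed by $g$ and $F$.

For $p=2$, the group $\sG^F$ is a product of general linear and unitary groups. For an $F$-stable subspace $V_1$, put $\nu(V_1)=\sum_a\dim(V_1)_a$, where $a$ runs over representatives of the $F$-orbits in $A$ that are stable under $-1$. Then $\omega_V$ is the extension with character
\begin{equation}\label{eq:W3}
\omega_V(g)=(-1)^{\nu(V)-\nu(V^g)}|V^{g,F}|^{1/2}\qquad(g\in\sG^F).
\end{equation}
It is due to G\'erardin \cite{Ger77}; see also \cite[Theorem 3]{Tak26}. Its existence is reproved in Proposition \ref{prop:two}.

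In both cases the character vanishes nowhere on $\sG^F$. It therefore determines the extension, also on any subgroup of $\sG^F$.

\subsection{Subgroups attached to a generic datum}\label{sec:datum}
We recall the setting of \cite[\S2]{IN26}. Let $E/\brk$ be a finite tame extension splitting $T$, with Galois group $\la\tau\ra$. Let $\Phi$ be the root system of $T_E$ in $G_E$, and $\Phi_M$ that of a twisted Levi subgroup $M\supseteq T$. A \emph{generic datum} consists of twisted Levi subgroups $T\subseteq L=G^0\subsetneq\dots\subsetneq G^d=G$, numbers $0<r_0<\dots<r_{d-1}\le r_d$, and characters $\phi_i$ of $G^i(k)$ of depth at most $r_i$. We require that $\phi_i$ is trivial on $G^i_\der(k)$, and that for $i<d$ it is $G^{i+1}$-generic of depth $r_i$ in the sense of \cite[\S\S8--9]{Yu01}. Put $\phi_{\ge0}=\prod_{i\ge0}\phi_i|_{L^F}$. A Howe factorization of $\phi$ is a generic datum such that $\phi_{-1}=\phi\,\phi_{\ge0}^{-1}$ has depth zero.

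Put $G^{-1}=T$, $r_{-1}=0$, $s_i=r_i/2$ and $T^i_\der=T\cap G^i_\der$, and fix $r\ge r_d$. Let $s_\alpha=s_{i-1}$ for $\alpha\in\Phi_{G^i}\sm\Phi_{G^{i-1}}$. Define
\begin{gather*}
\CH=L_{\bx,0+}G^1_{\bx,s_0}\cdots G^d_{\bx,s_{d-1}},\qquad \CK=\CH L_{\bx,0},\qquad \tK^F=\CH^FL^F_{[\bx]},\\
\CK^+=L_{\bx,0+}G^1_{\bx,s_0+}\cdots G^d_{\bx,s_{d-1}+},\qquad
\CT=T_{r+}\prod_{i=0}^d(T^i_\der)_{r_{i-1}+}.
\end{gather*}
The analogues over $E$ are marked by a left superscript. Let ${}^E\CE$ be generated by ${}^E\CT$ and the filtered root groups $U_{\alpha,\bx,s_\alpha+}$, and put $\CE=({}^E\CE)^\tau$. This subgroup is normalized by $\CH L_{[\bx]}$. Put
\[
\BK=\CK/\CE,\qquad\BH=\CH/\CE,\qquad C=\CK^+/\CE\cong T_{0+}/\CT,\qquad V=\BH/C.
\]
The group $C$ is centralized by $\CH L_{[\bx]}$, and $\BK/\BH=L_0$. Moreover $V=\bigoplus_{i<d}V_i$, where $V_i$ is the graded piece of $\mathfrak g^{i+1}/\mathfrak g^i$ in depth $s_i$. Since $\tau$ has order prime to $p$, the groups $\BH$, $C$ and $V$ are the $\tau$-invariants of their analogues over $E$. The character $\phi_{\ge0}|_{T_{0+}^F}$ descends to a character $\psi$ of $C^F$.

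We have ${}^EV=\bigoplus_{\alpha\in\Phi\sm\Phi_L}{}^EV_\alpha$ with $\dim{}^EV_\alpha\le1$. For a $\tau$-stable set $D$ of roots, put $V_D=(\bigoplus_{\alpha\in D}{}^EV_\alpha)^\tau$. Then $\dim V_\fo\le1$ for each $\tau$-orbit $\fo$. Let $\Psi$ be the union of the orbits with $V_\fo\ne0$.

\subsection{Reducing modulo $\CE$}
Parts (2) and (3) of the next lemma are essentially contained in \cite[\S10]{Yu01}, \cite[\S3]{IN26} and \cite[\S1]{Tak26}.

\begin{lemma}\label{lem:structure}
There are a vector space $\fa$, an alternating $L_{[\bx]}$-invariant bilinear map $\beta\colon V\times V\to\fa$, a homomorphism $\iota\colon\fa\to C$ and a linear form $\xi$ on $\fa$, all defined over $\BF_q$, with the following properties.
\begin{enumerate}
\item $\psi\iota=\psi_0\xi$ on $\fa^F$, and $\la\,,\ra:=\xi\beta$ is nondegenerate.
\item $\beta(V_\fo,V_{\fo'})=0$ unless $\fo'=-\fo$. If $\fo\subseteq\Psi$, then $\fo\ne-\fo$.
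\item $\BH\cong H(\iota\beta)$, compatibly with $F$ and $L_{[\bx]}$. For $p=2$, the grading of $V$ is by the $\tau$-orbits of weights of $Z(L)^\circ$.
\item There is an $F$-equivariant homomorphism $\mu\colon L_{\bx,0}\to C$, invariant under conjugation by $L_{[\bx]}$, such that $g\mapsto g\mu(g)^{-1}$ induces a section $L_0\to\BK$. The character $\chi=\phi_{\ge0}\cdot(\psi\mu)^{-1}$ of $L^F_{\bx,0}$ factors through $L_0^F$ and has order prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fa=\bigoplus_{i<d}\fa_i$, where $\fa_i=(T^{i+1}_\der)_{r_i}/(T^{i+1}_\der)_{r_i+}(T^i_\der)_{r_i}$, and let $\iota$ be induced by the inclusions into $T_{0+}$. On $V_i\times V_i$, let $\beta$ be the Lie bracket, followed by the projection to $\mathfrak g^i\cap\mathfrak g^{i+1}_\der$ and reduction modulo $\mathfrak g_\der^i$. Let distinct $V_i$ be orthogonal. By the Chevalley relations, the commutator of $U_{\alpha,\bx,s_\alpha}$ and $U_{\alpha',\bx,s_{\alpha'}}$ lies in ${}^E\CE$ for $\alpha,\alpha'\notin\Phi_L$ with $\alpha'\ne-\alpha$. For $\alpha'=-\alpha$ it is given modulo ${}^E\CE$ by the bracket. So the commutator of $\BH$ is $\iota\beta$.

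Define $\xi$ by $\psi\iota=\psi_0\xi$. On $(T^{i+1}_\der)^F_{r_i}$ the characters $\phi_j$ with $j\neq i$ are trivial. Hence $\xi|_{\fa_i}$ is induced by the generic element attached to $\phi_i$. By genericity, this element pairs ${}^EV_\alpha$ and ${}^EV_{-\alpha}$ perfectly. The resulting form remains nondegenerate on $\tau$-invariants, since $\tau$ has order prime to $p$. This proves (1) and the first claim of (2). If $\fo=-\fo$, then $V_\fo$ is a symplectic space of dimension at most one, so it is zero.

For (3), let $\vartheta$ be a nonzero weight of $Z(L)^\circ$. The groups $U_{\alpha,\bx,s_\alpha}$ with $\alpha$ restricting to $\vartheta$ generate a commutative subgroup $\hat V_\vartheta\subseteq{}^E\BH$, which maps isomorphically onto the weight space ${}^EV_\vartheta$. By the Chevalley relations it is normalized by $L_{[\bx]}$, and it commutes with $\hat V_{\vartheta'}$ unless $\vartheta'=-\vartheta$. The Galois group permutes these subgroups. If $p$ is odd, the map
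\[
v\longmapsto\prod_{\{\pm\vartheta\}}\hat v_\vartheta\,\hat v_{-\vartheta}\,[\hat v_\vartheta,\hat v_{-\vartheta}]^{-1/2}
\]
does not depend on the choice of $\vartheta$ in each pair. It is therefore an equivariant section of ${}^E\BH\to{}^EV$. Its cocycle is half the commutator, and we take $\tau$-invariants. If $p=2$, then $\tau$ has odd order, so no $\tau$-orbit $a$ of weights is stable under $-1$. The subgroups $(\prod_{\vartheta\in a}\hat V_\vartheta)^\tau$ are the required lifts of the $V_a$.

For (4), consider the tame torus $L'=L/L_\der$. The map $T_{0+}\to L'_{0+}$ is surjective with kernel $(T^0_\der)_{0+}$, and it maps $T_{r+}$ onto $L'_{r+}$. So $C$ is a quotient of $L'_{0+}/L'_{r+}$. Let $\mu$ be the map from $L_{\bx,0}$ to the parahoric subgroup of $L'$ modulo $L'_{r+}$, followed by the projection to the unipotent part and then to $C$. On $L_{\bx,0+}=(L_\der)_{\bx,0+}T_{0+}$ it is the natural map to $C$. This gives the section, and shows that $\chi$ is trivial on $L^F_{\bx,0+}$. Finally, $\chi$ factors through the image of $L^F_{\bx,0}$ in $L'^F$. This image contains $L'^F_{0+}$, the image of $L^F_{\bx,0+}$, with index prime to $p$.
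\end{proof}

From now on we write $\BK=\BH\rtimes L_0$. Pulling $\omega_V$ back along $\xi$ and pushing it out along $\iota$ gives a representation $\omega$ of $\BH^F\rtimes L_{[\bx]}^F$ on which $C^F$ acts by $\psi$. We define a representation of $\tK^F$ by
\begin{equation}\label{eq:kappa}
\kappa(hg)=\phi_{\ge0}(g)\,\omega(h)\,\omega(g)\qquad(h\in\CH^F,\ g\in L^F_{[\bx]}).
\end{equation}
This is well defined, because $L^F_{\bx,0+}$ acts trivially on $V$ and $\phi_{\ge0}$ agrees with $\psi$ on it. For odd $p$ it is the Weil--Heisenberg representation of \cite[\S4]{Yu01} and \cite[\S2.5]{Fin21b}. Indeed, that representation is irreducible on $\CH^F$ and $\psi$-isotypic on $\CK^{+F}$, and its restriction to $L^F_{[\bx]}$ is the tensor product of $\phi_{\ge0}$ with the Weil representations of the $V_i^F$. These properties characterize it.

\subsection{The varieties}\label{sec:varieties}
Let $M\supseteq T$ be a twisted Levi subgroup, and put $V_M=V_{\Psi\cap\Phi_M}$. Define $\CH_M$ like $\CH$, using the groups $M\cap G^i$, and put $\tK_M^F=\CH_M^F(M\cap L_{[\bx]})^F$. Formula \eqref{eq:kappa} with $V_M$ in place of $V$ defines a representation $\kappa_M$ of $\tK^F_M$. For $M=T$ we get $V_M=0$, $\tK_M^F=T^F_{[\bx]}$ and $\kappa_M=\phi_{\ge0}$.

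Choose a $\tau$-stable set $\Psi_+$ with $\Psi\sm\Phi_M=\Psi_+\sqcup-\Psi_+$ and a connected unipotent subgroup $U\subseteq L_0$. Put $\La=V_{\Psi_+}$. We say that $(U,\La)$ is \emph{compatible with $M$} if $U$ and $\La$ are stable under $(M\cap L_{[\bx]})^F$, and
\[
(u-1)(V_M\oplus\La)\subseteq\La\qquad(u\in U).
\]
Then $\BI=\La U$ is a subgroup of $\BK$ normalized by $\tK_M^F$. We define $Z$, $Z_0$, $n$ and $\ve$ as in \S\ref{sec:intro-main}. Now $\ve$ is a character of $\tK_M^F$, trivial on $\CH_M^F$.

The pairs of \cite[\S3]{IN26} are compatible with $M=T$ and give the same variety $Z$. More generally, let $\lambda$ be a $\brk$-rational cocharacter of $T$, and let $U$ be the unipotent radical of the parabolic subgroup of $L_0$ defined by $\lambda$. If $M=T$, let $\Psi_+$ consist of the roots in $\Psi$ that are positive on $\lambda$, together with one orbit from each pair $\pm\fo\subseteq\Psi$ vanishing on $\lambda$. If $M$ is the centralizer of $\lambda$, take only the positive roots. In both cases $(U,\La)$ is compatible with $M$. In particular, the construction applies to every tame torus.

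The group
\[
\Delta=\{(g,m)\in\tK^F\times\tK_M^F;\ gm^{-1}\in\CK^F\}
\]
acts on $Z$ and $Z_0$ by $z\mapsto gzm^{-1}$. These actions, and the representation $\kappa\boxtimes(\ve\kappa_M)^\vee$, factor through a finite quotient. Let $\Delta_1$ be the kernel of the first projection $\Delta\to\tK^F$. For a representation $\sigma$ of $\tK_M^F$, put
\[
H^i_c(Z,\Ql)[\sigma]=\big(H^i_c(Z,\Ql)\otimes\sigma\big)^{\Delta_1},
\]
and likewise for $Z_0$. This is a representation of $\Delta/\Delta_1=\CK^F\tK_M^F$. For $M=T$ and $\sigma=\phi$, it is the $\phi$-weight space for right translation, extended to $\CK^FT^F_{[\bx]}$ as in \cite[\S3.4]{IN26}.

\section{Deligne--Lusztig construction in a Heisenberg group}\label{sec:Heis}

\subsection{The universal family}
In this section and the next, $V$, $H$ and $\sG$ are as in \S\ref{sec:H}. Fix an $F$-stable nondegenerate subspace $V_M$, with preimage $H_M\subseteq H$, and a Lagrangian $\La$ of $V'=V_M^\perp$. Thus $\La^\perp=V_M\oplus\La$. Put $N=\La\cap F\La$ and
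\begin{align*}
\sP&=\{u\in\sG;\ (u-1)\La^\perp\subseteq\La,\ \det(u\,|\,\La)=1\},\\
\Gamma&=\{m\in\sG^F;\ mV_M=V_M,\ m\La=\La\}.
\end{align*}
Define $n$ and the character $\ve$ of $\Gamma$ by \eqref{eq:n-eps}. Let
\[
X=\{g\in\sG;\ g^{-1}F(g)\in F\sP\},\qquad Y=\{y\in H\rtimes\sG;\ y^{-1}F(y)\in F(\La\sP)\}.
\]
For $g\in X$ we have $F(g\La)=gF\La$, and
\begin{equation}\label{eq:Y}
Y=\{hg;\ g\in X,\ h\in H,\ h^{-1}F(h)\in gF\La\}.
\end{equation}
Let $\pi\colon Y\to X$ be the projection. The subgroup $\La\sP$ is normalized by $H_M\rtimes\Gamma$. Hence $(H^F\rtimes\sG^F)\times(H_M^F\rtimes\Gamma)$ acts on $Y$ and $X$ by left and inverse right translation.

\begin{theorem}\label{thm:univ}
The complex $(R\pi_!\CO)[\psi_0]$ is concentrated in degree $n$. Its cohomology sheaf is equivariantly isomorphic to the constant sheaf given by a stable lattice in $\omega_V\boxtimes(\ve\omega_{V_M})^\vee$.
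\end{theorem}

For the rest of this section, $p$ is odd.

\subsection{The sign character}
For $m\in\Gamma$ of order prime to $p$, put $n_m=\dim\La^m+\dim N^m$.

\begin{lemma}\label{lem:sign}
The character $\ve$ takes values in $\{\pm1\}$. For $m\in\Gamma$ of order prime to $p$,
\[
\omega_{V'}(m)=(-1)^{n-n_m}\,\ve(m)\,|V'^{m,F}|^{1/2}.
\]
\end{lemma}

\begin{proof}
For an $m$-stable subquotient $J$ of $V$, put $\delta(J)=\det(m\,|\,J)$ and $\delta_1(J)=\det(m-1\,|\,J)$. Applying $F$ to $J$ raises both to the $q$th power. For the dual space,
\[
\delta(J^*)=\delta(J)^{-1},\qquad\delta_1(J^*)=(-1)^{\dim J}\delta_1(J)/\delta(J).
\]
The form gives $V'/\La\cong\La^*$ and $F\La/N\cong(\La/N)^*$. Hence $\delta(\La)^{q+1}=\delta(\La)\delta(F\La)=\delta(N)^2$, which proves the first claim.

For the second, both sides are multiplicative with respect to the decomposition $V'=V'^m\oplus(m-1)V'$. So we may assume $V'^m=0$. Then \eqref{eq:W2} gives
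\begin{align*}
\omega_{V'}(m)&=\Big(\frac{\delta_1(\La)^2}{\delta(\La)}\Big)^{(q-1)/2}
=\frac{\delta_1(F\La/N)}{\delta_1(\La/N)}\,\delta(\La)^{-(q-1)/2}\\
&=(-1)^{\dim\La/N}\,\delta(N)\,\delta(\La)^{-(q+1)/2}=(-1)^n\ve(m).\qedhere
\end{align*}
\end{proof}

\subsection{The fourth power}
For $g\in X$, let
\[
B_g=\{v\in V;\ Fv-v\in gF\La\}.
\]
This is an additive subgroup of $V$ containing $V^F$. The $B_g$ form a family $\mathrm{pr}\colon B\to X$. Put $f(v)=\frac12\la v,Fv\ra$. For $h=(v,c)$ we have $h^{-1}F(h)=(Fv-v,\,c^q-c-f(v))$. So $Y$ is the covering $c^q-c=f(v)$ of $B$ by \eqref{eq:Y}. An element $(\gamma,m)\in\sG^F\times\Gamma$ acts by
\[
(v,c,g)\longmapsto(\gamma v,\,c,\,\gamma gm^{-1}).
\]
Put $\CF_\pm=R\,\mathrm{pr}_!\,\CL(\pm f)$, so that $\CF_+=(R\pi_!\CO)[\psi_0]$. Let $\Pi$ be the constant sheaf on $X$ given by the permutation representation of $\sG^F\times\Gamma$ on $V^F\times V_M^F$.

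\begin{proposition}\label{prop:fourth}
There are $\sG^F\times\Gamma$-equivariant isomorphisms
\[
\CF_+\otimes\CF_-\cong\Pi[-2n],\qquad\CF_+^{\otimes2}\cong\CF_-^{\otimes2}.
\]
Hence $\CF_+^{\otimes4}\cong\Pi^{\otimes2}[-4n]$.
\end{proposition}

\begin{proof}
By the K\"unneth formula, $\CF_+\otimes\CF_-$ is the direct image of $\CL(f(v)-f(v'))$ from $B\times_XB$. Write $v=w+y/2$ and $v'=w-y/2$ with $w,y\in B_g$, and put $z=Fw-w$. Both $z$ and $Fy-y$ lie in the isotropic space $gF\La$, so $\la Fy,z\ra=\la y,z\ra$. Therefore
\[
f(v)-f(v')=\tfrac12\big(\la w,Fy\ra+\la y,Fw\ra\big)
=\la y,z\ra+\tfrac12\big(\la w,y\ra^q-\la w,y\ra\big).
\]
The sheaf is thus $\CL(\la y,z\ra)$.

The map $w\mapsto z$ is the restriction to $gF\La$ of the Lang covering of $V$. For $e\in V^F$ we have $\la e,z\ra=\la e,w\ra^q-\la e,w\ra$, and the characters $\psi_0(\la e,\cdot\ra)$ exhaust the dual of $V^F$. So the direct image of $\CO$ under this covering is canonically $\bigoplus_{e\in V^F}\CL(\la e,z\ra)$. It follows that $\CF_+\otimes\CF_-$ is the direct image of $\CL(\la y+e,z\ra)$ from
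\[
\{(e,y,z,g);\ e\in V^F,\ y\in B_g,\ z\in gF\La,\ g\in X\}.
\]
We replace $y+e$ by $y$ and integrate over $z$ using (I). This leaves the constant sheaf in degree $2\dim\La$ on the locus of $(e,y,g)$ with $y\in B_g\cap gF\La^\perp$.

To describe this locus, write $y=gy'$ and $u=g^{-1}F(g)\in F\sP$. The conditions are $y'\in F\La^\perp$ and $uFy'-y'\in F\La$. They imply $Fy'\in F\La^\perp$, so
\[
y'\in\La^\perp\cap F\La^\perp=V_M\oplus N.
\]
Since $u$ acts trivially on $F\La^\perp/F\La$, the second condition then says that the $V_M$-component of $y'$ is fixed by $F$. The locus is therefore $V^F\times V_M^F\times N\times X$. An element $(\gamma,m)$ acts on $e$ through $\gamma$ and on $y'$ through $m$. Integrating over $N$ gives the first isomorphism.

For the second, choose $a,b\in\BF_p$ with $a^2+b^2=-1$. The map
\[
(v,v')\longmapsto(av+bv',\,-bv+av')
\]
is an equivariant automorphism of $B\times_XB$ over $X$. It changes $f(v)+f(v')$ into its negative, and the K\"unneth formula applies again.
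\end{proof}

\begin{corollary}\label{cor:lisse}
We have $\CF_+=\CF[-n]$, where $\CF$ is a lisse sheaf of free $\CO$-modules of rank $|V^F|^{1/2}|V_M^F|^{1/2}$.
\end{corollary}

\begin{proof}
A stalk of $\CF_+$ is a perfect complex whose fourth tensor power is free of rank $|V^F|^2|V_M^F|^2$ in degree $4n$. Reducing modulo the maximal ideal of $\CO$, we see that the stalk is free of the stated rank and lies in degree $n$. The fourth tensor power of each specialization map of $\CF$ is an isomorphism, so each specialization map is an isomorphism. A constructible sheaf with this property is lisse.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ} for odd $p$}
Let $W_0$ be a stable lattice in $\omega_V\boxtimes\omega_{V_M}^\vee$. The center of $H^F\times H^F_M$ acts on $\CF$ by $\psi_0\boxtimes\psi_0^{-1}$. Hence
\[
\CF=W_0\otimes\CN,\qquad\CN=\mathcal Hom_{H^F\times H_M^F}(W_0,\CF).
\]
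The sheaf $\CN$ is $\sG^F\times\Gamma$-equivariant, and it is lisse of rank one by Corollary \ref{cor:lisse}.

By Proposition \ref{prop:fourth}, we have $W_0^{\otimes4}\otimes\CN^{\otimes4}\cong\Pi^{\otimes2}$. So $\CN^{\otimes4}$ is constant on each connected component of $X$. The stabilizer of a component in $\sG^F\times\Gamma$ acts on its sections by a character. This character is trivial, because $W_0^{\otimes4}$ and $\Pi^{\otimes2}$ have the same nowhere vanishing character by \eqref{eq:W1}. Thus $\CN^{\otimes4}$ is equivariantly trivial.

The Lang map $X\to F\sP$ is a $\sG^F$-torsor. So $\CN$ descends to a $\Gamma$-equivariant sheaf on $F\sP$ whose fourth power is equivariantly trivial. As a variety, $F\sP$ is the product of $\mathrm{SL}(F\La)$ with an affine space. Its coordinate ring is factorial and has only constant units, so $H^1(F\sP,\mu_4)=0$ by Kummer theory. The descended sheaf is therefore constant. We conclude that $\CF$ is the constant sheaf $W_0\otimes\eta$, for a character $\eta$ of $\Gamma$ with $\eta^4=1$.

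It remains to show that $\eta=\ve$. Both characters are trivial on $p$-elements, so let $m\in\Gamma$ have order prime to $p$. The element $(m,m)$ acts on the fiber $Y_1=\pi^{-1}(1)$ by $(v,c)\mapsto(mv,c)$. Its fixed locus is the analogous fiber for $(V^m,V_M^m,\La^m)$. We apply (FP) to the products of $m$ with the elements of the center $\BF_q$, and apply Corollary \ref{cor:lisse} to $V^m$. This gives
\[
\tr\big((m,m),H_c^*(Y_1,\Ql)[\psi_0]\big)=(-1)^{n_m}|V^{m,F}|^{1/2}|V_M^{m,F}|^{1/2}.
\]
On the other hand, this trace equals
\[
(-1)^n\eta(m)\,\omega_V(m)\,\omega_{V_M}(m^{-1})=(-1)^n\eta(m)\,\omega_{V'}(m)\,|V_M^{m,F}|.
\]
Lemma \ref{lem:sign} now gives $\eta(m)\ve(m)=1$. \qed

\section{Residue characteristic two}\label{sec:two}

In this section $p=2$, so $\psi_0=\psi_0^{-1}$. Choose a decomposition $A=A^+\sqcup-A^+$ such that each $F$-orbit not stable under $-1$ lies in $A^+$ or in $-A^+$. It gives a decomposition $V=V^+\oplus V^-$ into $\sG$-stable Lagrangians. For a Lagrangian $\La$ of $V$, put
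\[
Y_\La=\{h\in H;\ h^{-1}F(h)\in F\La\},\qquad n(\La)=\dim\La+\dim(\La\cap F\La).
\]

\subsection{A relative Mackey formula}
Let $\La,\La'$ be Lagrangians of $V$, let $\sS\subseteq\sG$ be their common stabilizer, and put $S=\{g\in\sG;\ g^{-1}F(g)\in F\sS\}$. Let $\CF_\La$ be the $\psi_0$-part of the direct image of $\CO$ with compact supports from the family $(Y_{g\La})_{g\in S}$. It is equivariant under $(H^F\rtimes\sG^F)\times(\sS\cap\sG^F)$, acting as in \S\ref{sec:Heis}. Define $\CF_{\La'}$ in the same way.

\begin{lemma}\label{lem:Mackey}
For some integer $j$ there is a $\sG^F\times(\sS\cap\sG^F)$-equivariant isomorphism $(\CF_{\La'}\otimes\CF_\La)^{H^F}\cong\CO[-j]$. If $\La=\La'$, then $j=2n(\La)$.
\end{lemma}

\begin{proof}
For $g\in S$, let $F_g$ be $F$ followed by the action of $g^{-1}F(g)$. It maps $\La$ onto $F\La$ and $\La'$ onto $F\La'$. For $(h',h)\in Y_{g\La'}\times Y_{g\La}$, let $y$, $x'$, $x$ be the images under $g^{-1}$ of $h'^{-1}h$, $h'^{-1}F(h')$, $h^{-1}F(h)$. This identifies the quotient of the product family by $H^F$ with
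\[
\Xi=\{(y,x',x,g)\in H\times F\La'\times F\La\times S;\ x'F_g(y)=yx\}.
\]
An element $(\gamma,m)$ acts on $y,x',x$ through $m$. The center $\BF_q$ acts on $y$ by translation, and we must compute the $\psi_0$-part of the direct image of $\CO$ from $\Xi$ to $S$.

Let $\bar y\in V$ be the image of $y$, and choose a section $\bar y\mapsto\tilde y$ of $H\to V$. Then $\Xi$ is the Artin--Schreier covering of $\Xi/\BF_q$ defined by the function $(\tilde yx)^{-1}x'F_g(\tilde y)$. Translating both $x$ and $x'$ by $w\in F(\La\cap\La')$ preserves $\Xi/\BF_q$, and adds $\la w,F_g\bar y\ra$ to this function. This linear form in $w$ is nonzero unless $\bar y\in\La+\La'$. By (I), only the closed locus $y\in\La'\La\BG_a$ contributes.

On this locus write $y=l'lc$ with $(l',l,c)\in\La'\times\La\times\BG_a$. This amounts to passing to an affine bundle of rank $\dim(\La\cap\La')$. In the new variables $x_1'=x'F_g(l')$ and $x_1=xF_g(l)^{-1}$, the equation becomes
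\[
x_1'^{-1}\,l'\,l\,x_1=c^q-c,
\]
which does not involve $g$. So we obtain the product of $S$ with an Artin--Schreier covering of the vector space
\[
D=\{(w_1,w_2,w_3,w_4)\in F\La'\times\La'\times\La\times F\La;\ w_1+w_2+w_3+w_4=0\}.
\]
The covering is defined by the product $w_1w_2w_3w_4$ in $H$, which equals $\sum_{i<i'}\la w_i^-,w_{i'}^+\ra$. All four subspaces are graded, so $D=D^+\oplus D^-$, and this function is a bilinear pairing of $D^+$ with $D^-$. Applying (I) first to $D^-$ and then to the kernel of the pairing in $D^+$, we get $\CO$ in a single degree, with trivial action of $m$.

If $\La=\La'$, then $w_2w_3\in\La\cap F\La$, so the function vanishes. In this case $\dim D=\dim\La+n(\La)$ and the affine bundle has rank $\dim\La$. Hence $j=2n(\La)$.
\end{proof}

\subsection{The fiber}
For the stable Lagrangian $V^+$, the next result is a variant of \cite{IT23} and \cite[Theorem 6]{Tak26}. We include a proof for our varieties.

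\begin{proposition}\label{prop:two}
The complex $R\Gamma_c(Y_\La,\CO)[\psi_0]$ is a lattice in the Heisenberg representation, placed in degree $n(\La)$. For $\La=V^+$, it is a self-dual representation of $H^F\rtimes\sG^F$ with character \eqref{eq:W3}.
\end{proposition}

\begin{proof}
The complex is the tensor product of the Heisenberg lattice with a perfect complex $P$. By Lemma \ref{lem:Mackey} with $\La'=\La$ and $g=1$, we have $P\otimes P\cong\CO[-2n(\La)]$. Hence $P\cong\CO[-n(\La)]$. For $\La=V^+$, the equivariance in the lemma gives self-duality.

Put $t(g)=\tr(g,H_c^*(Y_{V^+},\Ql)[\psi_0])$ for $g\in\sG^F$. It suffices to prove
\[
t(g)=(-1)^{\nu(V^g)}|V^{g,F}|^{1/2},
\]
since the case $g=1$ then determines the parity of $n(V^+)$. By the K\"unneth formula, we may assume that $A$ is a single orbit under $F$ and $-1$.

Suppose that $F$ has two orbits on $A$. Then $FV^+=V^+$, and $Y_{V^+}$ is a disjoint union of cosets of $V^+$, indexed by $(V^-)^F\times\BF_q$. So $t(g)=|(V^-)^{g,F}|$, as required.

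Otherwise, fix $a\in A$, let $e>0$ be minimal with $F^ea=-a$, and put $Q=q^e$. By (FP) we may assume that $g$ is a $2$-element. Put $j=\dim V_a^g=\nu(V^g)$. The element $g$ fixes every element of $H$ whose image in $V$ it fixes. So its trace on the endomorphisms of the Heisenberg representation is $|V^{g,F}|=Q^{2j}$. By self-duality, $t(g)=\pm Q^j$.

The group of $(Q+1)$st roots of unity embeds in the center of $\sG^F$, with $\zeta$ acting on $V_{F^ia}$ by $\zeta^{q^i}$. For $\zeta\ne1$ we have $V^\zeta=0$, so $t(\zeta g)=1$ by (FP). The sum $\sum_\zeta t(\zeta g)=t(g)+Q$ is $Q+1$ times an algebraic integer. Hence $t(g)\equiv1\pmod{Q+1}$. As $Q+1>2$, this forces $t(g)=(-Q)^j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ} for $p=2$}
We use the symbols $\omega_V$ and $\omega_{V_M}$ also for the lattices given by Proposition \ref{prop:two}.

First let $V_M=0$, and apply Lemma \ref{lem:Mackey} with $\La'=V^+$. Then $X\subseteq S$, and $\CF_{V^+}$ is the constant complex $\omega_V[-n(V^+)]$. Since $\omega_V$ is self-dual,
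\[
\CF_\La\cong\omega_V\otimes(\omega_V\otimes\CF_\La)^{H^F}\cong\omega_V[n(V^+)-j].
\]
The stalk at $1$ lies in degree $n(\La)$ by Proposition \ref{prop:two}. This proves the theorem for $V_M=0$.

In general, put $V_M^+=V_M\cap V^+$. The Lagrangian $\tilde\La=\La\oplus V_M^+$ is stable under $\sP$ and $\Gamma$, and $n(\tilde\La)=n+n(V_M^+)$. Let
\[
\tilde Y=\{y\in H\rtimes\sG;\ y^{-1}F(y)\in F(\tilde\La\sP)\},
\]
and form $Y_{V_M^+}$ inside $H_M$. Recall that $H_M$ normalizes $F(\La\sP)$. By Lang's theorem for $H_M$, multiplication gives an equivariant isomorphism $Y\times^{H_M^F}Y_{V_M^+}\cong\tilde Y$ over $X$. Applying the previous paragraph to $\tilde\La$ and restricting to $X$, we obtain
\[
\big((R\pi_!\CO)[\psi_0]\otimes\omega_{V_M}\big)^{H_M^F}\cong\omega_V[-n].
\]
This is equivalent to $(R\pi_!\CO)[\psi_0]\cong(\omega_V\boxtimes\omega_{V_M}^\vee)[-n]$. \qed

\section{The comparison theorem}\label{sec:comparison}

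We return to the setting of \S\ref{sec:varieties}, with $p$ arbitrary. The character $\chi$ of Lemma \ref{lem:structure} is invariant under $L^F_{[\bx]}$. We inflate it from $L_0^F$ to $\CK^F$.

\begin{lemma}\label{lem:twist}
There is a locally constant function $\varphi\colon Z_0\to\CO^\times$ such that $\varphi(gzm^{-1})=\chi(gm^{-1})\varphi(z)$ for all $(g,m)\in\Delta$.
\end{lemma}

\begin{proof}
The Lang map makes $(\ker\chi)\backslash Z_0$ a cyclic \'etale covering of the affine space $FU$, of degree prime to $p$. Such a covering is trivial. So there is a unique locally constant $\varphi$ with $\varphi(1)=1$ and $\varphi(gz)=\chi(g)\varphi(z)$ for $g\in L_0^F$. By uniqueness, $\varphi$ is invariant under conjugation by $\tK^F_M$. Now write $gzm^{-1}=gm^{-1}\cdot mzm^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
The group $\Delta$ is generated by $\CH^F\times\CH_M^F$ and the pairs $(g,m)\in\Delta$ with $g,m\in L_{[\bx]}^F$. For such a pair, let $\overline{gm^{-1}}$ be the image of $gm^{-1}$ in $L_0$. Its action on $hz\in\BH\rtimes L_0$ is translation by $\mu(gm^{-1})\in C^F$, composed with
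\begin{equation}\label{eq:action}
hz\longmapsto{}^gh\cdot\overline{gm^{-1}}\cdot{}^mz.
\end{equation}

Define $Z'$ and $Z''$ like $Z$, with $\BH=H(\iota\beta)$ replaced by $H(\beta)$ and $H=H(\xi\beta)$ respectively. The maps $\iota$ and $\xi$ induce morphisms $Z\leftarrow Z'\to Z''$. By Lang's theorem, these three varieties are torsors under $C^F$, $\fa^F$ and $\BF_q$ over the same subvariety of $V\rtimes L_0$. So $Z$ and $Z''$ are push-outs of $Z'$. Since $\psi\iota=\psi_0\xi$, the complex $(R\pi_!\CO)[\psi]$ is identified with the $\psi_0$-part of the direct image from $Z''$. This identification respects the left and right actions of the Heisenberg groups and the action \eqref{eq:action}.

The adjoint action gives a homomorphism $L_0\to\sG$. It maps $U$ into $\sP$, because $U$ is unipotent and $(U,\La)$ is compatible with $M$. It therefore maps $Z_0$ into $X$, and $Z''=Y\times_XZ_0$ by \eqref{eq:Y}. The adjoint action also maps $(M\cap L_{[\bx]})^F$ into $\Gamma$. We apply Theorem \ref{thm:univ} and base change. It follows that $(R\pi_!\CO)[\psi]$ is a constant sheaf in degree $n$, given by a lattice in $\omega_V\boxtimes\omega_{V_M}^\vee$. The group $\CH^F\times\CH_M^F$ acts on it through $\kappa\boxtimes\kappa_M^\vee$. A pair $(g,m)$ as above acts by
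\[
\psi(\mu(gm^{-1}))\,\ve(m)\,\omega_V(g)\otimes\omega_{V_M}^\vee(m)
=\chi(gm^{-1})^{-1}\,\kappa(g)\otimes(\ve\kappa_M)^\vee(m).
\]
Multiplication by the function $\varphi$ of Lemma \ref{lem:twist}, or by its inverse, removes the factor $\chi^{-1}$. The last assertion of the theorem follows from the projection formula.
\end{proof}

Let $\rho$ be a representation of $\tK_M^F$ that is trivial on $\CH_M^F$. The group $\CH_M^F$ acts trivially on $Z_0$, and $(\kappa_M^\vee\otimes\kappa_M)^{\CH_M^F}$ is the trivial representation of $\tK_M^F$. Tensoring Theorem \ref{main-2} with $\kappa_M\otimes\rho$ and taking $\Delta_1$-invariants therefore gives
\begin{equation}\label{eq:commute}
H^i_c(Z,\Ql)[\kappa_M\otimes\rho]\cong\kappa\otimes H_c^{i-n}(Z_0,\Ql)[\ve\rho]
\end{equation}
as representations of $\CK^F\tK_M^F$.

\begin{proof}[Proof of Theorem \ref{main-1}]
The isomorphism is \eqref{eq:commute} for $M=T$ and $\rho=\phi_{-1}$. It remains to identify $\ve$ and the parity of $n$ for odd $p$. Both can be computed separately on each orbit of $F$ and $-1$ in the set of $\tau$-orbits of $\Psi$.

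Write such an orbit as $\{\pm F^j\fo;\ 0\le j<e\}$, where $e>0$ is minimal with $F^e\fo=\sigma\fo$ for a sign $\sigma$. The roots in $\fo$ are asymmetric if $\sigma=1$. They are symmetric and unramified if $\sigma=-1$, by Lemma \ref{lem:structure}(2). Let $t\in T^F_{[\bx]}$ act on $V_\fo$ by $a$, the reduction of $\alpha(t)$ for $\alpha\in\fo$. Then $t$ acts on $V_{F^j\fo}$ by $a^{q^j}$, and $a^{q^e}=a^\sigma$.

Put $\epsilon_j=1$ if $F^j\fo\subseteq\Psi_+$, and $\epsilon_j=-1$ otherwise. Thus $\epsilon_{-1}=\sigma\epsilon_{e-1}$. The orbit contributes to $\ve(t)$ the power of $a$ with exponent
\[
\sum_{j=0}^{e-1}q^j\Big(\frac{q+1}2\,\epsilon_j-\frac{\epsilon_j+\epsilon_{j-1}}2\Big)
=\frac{q^e\epsilon_{e-1}-\epsilon_{-1}}2=\pm\frac{q^e-\sigma}2.
\]
The contribution is therefore $a^{(q^e-\sigma)/2}$. This is the quadratic character of $\BF_{q^e}^\times$ if $\sigma=1$, and of the norm one group of $\BF_{q^{2e}}/\BF_{q^e}$ if $\sigma=-1$. The product of these factors is the definition of $\ve_\phi$ in \cite[Definition 3.1]{FKS23}.

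Finally, $n\equiv\dim\La/(\La\cap F\La)\pmod 2$. The orbit contributes to this dimension the number of $0\le j<e$ with $\epsilon_j\ne\epsilon_{j-1}$, which is odd exactly when $\sigma=-1$. It contributes two Galois orbits of roots if $\sigma=1$, and one if $\sigma=-1$. So $n$ has the parity of the number of Galois orbits in $\Psi$, which is $d(\phi)$ by definition.
\end{proof}

\begin{example}\label{ex}
Let $p$ be odd and $G=\mathrm{Sp}_4$. Let $L=\mathrm{SL}_2\times T'$, where $T'$ is the norm one torus of a ramified quadratic extension. Let $\phi_0$ be a character of $T'(k)$ of depth $1/2$. Let $T$ be the product of $T'$ with an unramified elliptic torus of $\mathrm{SL}_2$. Then $V$ is the standard representation of $L_0=\mathrm{SL}_2$, so it has no $L_0$-stable Lagrangian. Here $Z_0$ is the Drinfeld curve and $n=1$. The restriction of $\ve$ to $T_0^F$ is the nontrivial quadratic character, which does not extend to $L_0^F$.

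Suppose that $\phi_{-1}=\ve$. This character is nonsingular for $L_0$. Nevertheless, as a $\CK^F$-module, the $\phi$-weight space is $\kappa\otimes\mathrm{St}$ in degree $2$ and $\kappa$ in degree $3$, where $\mathrm{St}$ is the Steinberg representation. So the twist in Corollary \ref{app-1}(1) cannot be omitted.
\end{example}

\section{Supercuspidal representations}\label{sec:sc}

\begin{proof}[Proof of Corollary \ref{app-1}]
Under $(\ast)$, the variety $Z_0$ is an affine bundle of rank $\dim(U\cap FU)$ over a Deligne--Lusztig variety of dimension $\dim U-\dim(U\cap FU)$. For a nonsingular character, the weight space in the cohomology of the latter variety is nonzero exactly in the middle degree. This is \cite[Corollary 9.9]{DL76}, with the affineness hypothesis removed by \cite{Haa86}. The corresponding degree for $Z_0$ is $j_0=\dim U+\dim(U\cap FU)$. Since $j_0+n=i_0$, part (1) follows from Theorem \ref{main-1}.

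For (2), recall Kaletha's construction \cite[\S\S3.4, 3.7]{Kal19}. The character $\phi_{-1}$ is nonsingular on $T_0^F$. The depth-zero part of his Yu datum is the representation of $L_{[\bx]}^F$ induced from the $T^FL^F_{\bx,0}$-module $H_c^{j_0}(Z_0,\Ql)[\phi_{-1}]$. By induction in stages and the projection formula,
\[
\pi_{(T,\phi)}\cong\cind_{\CK^FT^F}^{G^F}\big(\kappa\otimes H_c^{j_0}(Z_0,\Ql)[\phi_{-1}]\big).
\]
The character $\ve\phi$ has a Howe factorization with the same generic datum and with depth-zero part $\ve\phi_{-1}$. Applying Theorem \ref{main-1} to $\ve\phi$ finishes the proof.
\end{proof}

A \emph{Yu datum} $\Sigma$ consists of a generic datum with $Z(L)/Z(G)$ anisotropic, a vertex $\bx$ of the building of $L$, and an irreducible representation $\tilde\rho$ of $L^F_{[\bx]}/L^F_{\bx,0+}$ whose restriction to $L_0^F$ is cuspidal. Put
\[
\pi_\Sigma=\cind_{\tK^F}^{G^F}(\kappa\otimes\tilde\rho).
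\]
For odd $p$, this is irreducible and supercuspidal \cite{Yu01,Fin21b}. For $p=2$, see \cite[Corollary 5]{Tak26}.

\begin{proof}[Proof of Corollary \ref{app-2}]
Let $\rho$ be an irreducible constituent of $\tilde\rho|_{L_0^F}$. By \cite[Corollary 7.7]{DL76}, it occurs in the Deligne--Lusztig character of some character $\theta_0$ of a maximal torus of $L_0$. This torus is elliptic, since $\rho$ is cuspidal. By \cite[Lemma 3.4.4]{Kal19}, it is of the form $T_0$ for a maximally unramified elliptic maximal torus $T\subseteq L$ with associated point $\bx$. Choose $(U,\La)$ as in \S\ref{sec:varieties} with $\lambda$ regular, so that $(\ast)$ holds. Extend $\theta_0$ to a depth-zero character $\theta$ of $T^F$. For some $j$, the space
\[
\Hom_{L^F_{\bx,0}}\big(H^j_c(Z_0,\Ql)[\theta],\,\tilde\rho\big)
\]
is nonzero. The abelian group $T^F/T^F_{\bx,0}$ acts on it. After twisting $\theta$ by an eigencharacter of this action, there is a nonzero $T^FL^F_{\bx,0}$-equivariant homomorphism.

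Thus $\tilde\rho$ is a quotient of $\ind_{T^FL^F_{\bx,0}}^{L^F_{[\bx]}}H^j_c(Z_0,\Ql)[\theta]$. This induced representation is semisimple, because $Z(G)^F$ acts on it by a character and $L^F_{[\bx]}$ is compact modulo $Z(G)^F$. So $\tilde\rho$ is a direct summand. Put $\phi=\ve\theta\phi_{\ge0}$. Tensoring with $\kappa$ and using Theorem \ref{main-1}, we find that $\kappa\otimes\tilde\rho$ is a direct summand of $\ind_{\CK^FT^F}^{\tK^F}H^{j+n}_c(Z,\Ql)[\phi]$. Now induce to $G^F$.
\end{proof}

\begin{remark}
As in \cite{IN26}, our generic data have $\phi_i$ trivial on $G^i_\der(k)$. This is no restriction when $p\nmid|\pi_1(G_\der)|$. In that case every character of $G^i(k)$ is trivial on $G^i_\der(k)_{\bx,0+}$ \cite[\S3.5]{Kal19}. It then differs from a character trivial on $G^i_\der(k)$ by one of depth zero, which can be absorbed into $\tilde\rho$. If $G$ is tame and $p$ does not divide the order of its Weyl group, every irreducible supercuspidal arises from Yu's construction \cite{Fin21a}. Corollary \ref{app-2} then applies to all of them, whatever the size of the residue field.
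\end{remark}

\end{document}
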